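\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\img}{im}

\title{Random hypergraphs with large hyperedges:\\ Non-backtracking spectra from bounded to polynomial degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate the outliers of the non-backtracking matrix of the hypergraph stochastic block model when the hyperedge size $q$, the degree $d$ and the number of blocks may all be powers of $n$. For $q$-uniform hypergraphs with $q\ge3$, equal expected degrees and blocks of size at least $s$, we show that the eigenvalues outside the disk of radius $(1+\eps)\sqrt{(q-1)d}$ are real and match those of the signal matrix whenever $q^2+\sqrt{qd}\le sn^{-\delta}$. If $(q-1)d\ge1$ is below a constant depending on $\delta$, we also need $s\ge qn^{(1+\delta)/2}$. Examples show that the exponents cannot be improved. A second result, valid in a somewhat smaller polynomial range, covers non-uniform weighted hypergraphs with arbitrary probability tensors and unequal expected degrees. Earlier results for hypergraphs required bounded $q$, equal expected degrees, and at most polylogarithmic degree and number of blocks.
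\end{abstract}

\section{Introduction}

The non-backtracking matrix was proposed in \cite{KMM} as a tool for community detection in sparse graphs. Bordenave, Lelarge and Massouli\'e \cite{BLM} proved that in the stochastic block model its outliers are given by the signal eigenvalues above the Kesten--Stigum threshold.

For the hypergraph stochastic block model (HSBM), the same picture was conjectured in \cite{ACKZ} and proved by Stephan and Zhu \cite[Theorem 1]{SZ}. They consider a $q$-uniform model with $r$ blocks in which every vertex has expected degree $d$. They show that the signal eigenvalues of modulus above $\sqrt{(q-1)d}$ produce outliers, up to an error $n^{-c}$, and that the other eigenvalues have modulus at most $(1+o(1))\sqrt{(q-1)d}$. Fernandez, Stephan and Zhu \cite{FSZ} extended this to weighted non-uniform hypergraphs, following conjectures of \cite{CEH}. Both papers note that $r$ and $d$ may grow polylogarithmically. Both keep the hyperedge sizes bounded and assume equal expected degrees.

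More is known for graphs. Stephan and Massouli\'e \cite{SM} allow unequal degrees, rank $n^{o(1)}$ and $\log^2d=o(\log n)$. Dense graphs with concentrated degrees are treated in \cite{WW,CZ}. For fixed parameters, the outliers are known to be real (see \cite{DM}), and a matching lower bound on the radius of the bulk is proved in \cite{McK}. Recovery algorithms for polynomially many blocks are studied in \cite{CMSW}.

The proofs in \cite{BLM,SM,SZ,FSZ} compare deep neighborhoods with a Galton--Watson tree. No such comparison is available when $q$ or $d$ is a power of $n$. In this paper we give a proof that does not use one. It removes the assumption on the degrees and allows $q$, $r$ and $d$ to grow polynomially. In the model of \cite{SZ} it reaches the best possible exponents. With a bounded number of blocks of linear size, for instance, hyperedges may have $n^{1/2-\delta}$ vertices and $(q-1)d$ may be as large as $n^{2-\delta}$. The statement is false in general beyond $n^{1/2}$ and $n^2$.

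\subsection{Non-backtracking operator for hypergraphs}

Let $G=([n],H)$ be a hypergraph whose hyperedges have between $2$ and $q$ vertices. An \emph{oriented hyperedge} $x\to e$ is a pair with $x\in e$. As in \cite{FSZ}, a hyperedge carries a real weight $\omega_e=\omega_{|e|}$ depending on its size. We assume
\[1/\log n\le|\omega_k|\le1,\qquad 2\le k\le q.\]
The \emph{non-backtracking matrix} is indexed by the oriented hyperedges of $G$, with entries
\[B_{(x\to e),(y\to f)}=\omega_e\,\ind\{y\in e\setminus\{x\},\ f\ne e\}.\]
The unweighted case $\omega\equiv1$ is the matrix of \cite{SZ}. We write $A_e$ for the $n\times n$ matrix with entries $\ind\{x,y\in e,\ x\neq y\}$.

\subsection{Hypergraph stochastic block model}

Each vertex $x$ has a type $\sigma(x)\in[r]$, and each type has at least $s$ vertices. Every set $e\subset[n]$ with $2\le|e|\le q$ belongs to $H$ independently, with a probability $p_e$ that depends only on the multiset of types in $e$. Let $X_e=\ind\{e\in H\}$. All parameters may depend on $n$. The mean and variance matrices are
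\[M=\sum_ep_e\omega_eA_e,\qquad W=\sum_ep_e\omega_e^2A_e.\]
Let $\Pi$ be the orthogonal projection onto the vectors that are constant on each type. It commutes with $M$ and $W$. The \emph{signal matrix} $Q$ is the restriction of $M$ to $\img\Pi$. Its eigenvalues $\theta_1,\dots,\theta_r$ are real, and in the basis of type indicators $Q_{ij}=\sum_{y:\sigma(y)=j}M_{xy}$ for $\sigma(x)=i$. Put
\[\rho=\max(1,\|W\|),\qquad \Lambda=\sup_{j\ge0}\frac{\|W^j\ind\|_\infty}{\rho^j},\qquad d_2=\Big\|\sum_{|e|=2}p_eA_e\Big\|.\]
The parameter $\Lambda$ measures how unequal the degrees are. It equals $1$ if $W$ has constant row sums. In general $1\le\Lambda\le\sqrt{n/s}$, because $W^j\ind$ lies in $\img\Pi$ and has norm at most $\rho^j\sqrt n$. The parameter $d_2$ vanishes if there are no hyperedges of size two.

Fix $\delta\in(0,1)$. We use two assumptions.

\begin{assumption}[Growth of the parameters]\label{as:growth}
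$\displaystyle \zeta:=\frac{\Lambda\,q\,(q+\sqrt\rho+d_2)}{s}\le n^{-\delta}$.
\end{assumption}

\begin{assumption}[Large blocks or large degree]\label{as:tangle}
Either $s\ge q\,n^{(1+\delta)/2}$ or $\rho\ge(3/\delta)^4$.
\end{assumption}

\section{Main results}

\subsection{Spectrum of the non-backtracking matrix}

\begin{definition}
Given $\eps>0$, an \emph{outlier} is an eigenvalue of $B$ of modulus larger than $(1+\eps)\sqrt\rho$. Outliers are counted with algebraic multiplicity. We say that $\cP(\eps,\eta)$ holds if all outliers are real and there is an injection $\iota$ from the outliers to $[r]$ such that
\begin{enumerate}
\item $|\lambda-\theta_{\iota(\lambda)}|\le\eta\sqrt\rho$ for every outlier $\lambda$;
\item every $i$ with $|\theta_i|\ge(1+2\eps)\sqrt\rho$ is in the image of $\iota$.
\end{enumerate}
\end{definition}

\begin{theorem}[Spectrum of $B$]\label{thm:main}
Fix $\delta,\eps\in(0,1)$ and let $n\ge n_0(\delta,\eps)$. Under Assumptions \ref{as:growth} and \ref{as:tangle}, the property $\cP(\eps,n^\eps\sqrt\zeta)$ holds with probability at least $1-n^{-\delta/2}$.
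\end{theorem}

No separation between the $\theta_i$ is required.

\begin{remark}[Fixed parameters]
In the setting of \cite{SZ}, and with the $\mu_i$ defined there, $\theta_i=(q-1)\mu_i+O(1/n)$, $\rho=(q-1)d+O(1/n)$ and $\zeta=O(1/n)$. So Theorem \ref{thm:main} implies \cite[Theorem 1]{SZ}, and improves its error $O(n^{-c'})$ to $O(n^{-1/2+\eps})$. The same conclusion holds for unequal expected degrees, with $(q-1)d$ replaced by the Perron eigenvalue of $Q$, if that eigenvalue is at least $1$.
\end{remark}

\subsection{The optimal range for uniform hypergraphs}

For the model of \cite{SZ} we can remove the factor $q$ in front of $\sqrt\rho$.

\begin{theorem}[Uniform hypergraphs]\label{thm:uniform}
Fix $\delta,\eps\in(0,1)$ and let $n\ge n_0(\delta,\eps)$. Suppose that $G$ is unweighted and $q$-uniform with $q\ge3$, and that every vertex has expected degree $d\ge1/(q-1)$, so that $\rho=(q-1)d$. If
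\[q^2+\sqrt{(q-1)d}\le s\,n^{-\delta}\]
and Assumption \ref{as:tangle} holds, then $\cP(\eps,n^{-\delta/5})$ holds with probability at least $1-n^{-\delta/2}$.
\end{theorem}

\begin{example}[Symmetric HSBM]
Take $r$ blocks of size $s$, a parameter $\vartheta\in[0,1]$, and
\[p_e=\frac{(1-\vartheta)d}{\binom{n-1}{q-1}}+\frac{\vartheta d}{\binom{s-1}{q-1}}\,\ind\{e\text{ lies in one block}\},\qquad |e|=q.\]
Then $\theta_1=\rho$ and $\theta_2=\dots=\theta_r=\vartheta\rho-(1-\vartheta)\rho/(n-1)$. Throughout the range of Theorem \ref{thm:uniform}, the $r-1$ informative outliers appear at the Kesten--Stigum threshold $(q-1)d\vartheta^2=1$.
\end{example}

The next result shows that the terms $q^2$ and $\sqrt{(q-1)d}$ in Theorem \ref{thm:uniform}, and the exponent $1/2$ in Assumption~\ref{as:tangle}, cannot be improved by a power.

\begin{proposition}[Optimality]\label{prop:sharp}
Let $G$ be the unweighted disjoint union of $n/s$ independent $q$-uniform Erd\H os--R\'enyi hypergraphs with $s$ vertices and expected degree $d$. Then $\cP(\frac1{10},\frac1{10})$ fails with probability bounded away from zero in each of the following cases:
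\begin{enumerate}
\item[(a)] $q^2/s\to\infty$, $q\le s/2$ and $d=q/s$;
\item[(b)] $\sqrt{(q-1)d}>4s+1$, which is possible for each fixed $q\geq 4$ when $s$ is large;
\item[(c)] $q=2$, $d=1.2$, $s\to\infty$ and $s=o(\sqrt n)$.
\end{enumerate}
\end{proposition}

\subsection{Discussion}

\paragraph{General models.} One may expect that Assumption \ref{as:growth} can always be replaced by
\begin{equation}\label{eq:star}
\Lambda\,(q^2+\sqrt\rho+d_2)\le s\,n^{-\delta}.
\end{equation}
Theorem \ref{thm:uniform} proves this for uniform models with equal degrees. Theorem \ref{thm:main} proves it, up to the value of $\delta$, when $q=n^{o(1)}$ or $\sqrt\rho+d_2\le qn^{o(1)}$. We have not proved it in general. We do not claim that the factor $\Lambda$ or the constant $(3/\delta)^4$ is optimal.

\paragraph{Other spectral properties.} We bound the bulk from above only. We also do not extend the eigenvector overlap formulas of \cite{SZ,FSZ}.

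\subsection{Proof overview and technical novelties}

We center the hyperedge indicators and study the $n\times n$ generating function $\Delta(z)$ of centered non-backtracking walks. Proposition \ref{prop:main} states that $\Delta(z)$ is analytic up to $|z|\approx\rho^{-1/2}$ and that its compression to $\img\Pi$ is close to the identity. This replaces the Galton--Watson analysis. In Section \ref{sec:proofs} we undo the centering and reduce to an $r\times r$ determinant, as is usual for finite rank perturbations \cite{BN,Tao}. The Ihara--Bass formula has poles inside the relevant disk when $q>d$, so the comparison is made on one circle and carried inside by the argument principle. Theorem \ref{thm:uniform} needs a further comparison with the adjacency matrix, in the spirit of \cite{WW,CZ}.

Proposition \ref{prop:main} follows from a single trace bound, proved in Appendix \ref{sec:trace}. Tangles come from \cite{Fri}, and their use in counting walks from \cite{Bor,BLM}. The treatment of hyperedges visited once on the tangle-free event follows an idea of Fan and Montanari \cite{FM}; see also \cite{LMR}. For large degrees no conditioning is needed, as in \cite{BBK}. Two points allow polynomial parameters. Lemma \ref{lem:label} charges each cycle of a walk a factor $2\Lambda q^2/s$, whatever the degree and the probability tensors. The entries of $\Pi$ are treated as additional edges, which create cycles and so force the compression to be small.

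\section{Preliminaries}

Except in Appendix \ref{sec:sharp}, we assume \eqref{eq:star} and Assumption \ref{as:tangle} from now on. Both theorems imply these hypotheses. In particular $q^2\le s$, $q\Lambda\le n$ and $\rho\le n^2$. Constants and $o(1)$ terms depend on $\delta$, $\eps$ and other numbers declared fixed, but not on the model. Put
\[\xi=\frac{\Lambda q^2}{s},\qquad\psi=\frac{\sqrt\rho+d_2}{s},\qquad\text{so that}\quad \xi,\psi\le n^{-\delta}\quad\text{and}\quad\zeta=\xi+q\Lambda\psi.\]
For $U\subset[n]$ with $|U|\ge2$ let $W_U=\sum_{e\supset U}p_e\omega_e^2$. Thus $W_{\{x,y\}}=W_{xy}$.

\begin{lemma}\label{lem:spread}
For all $x$, $y$ and $U$, with $y\notin U$ in the last inequality,
\begin{equation}\label{eq:spread}
W_{xy}\le\frac{2\rho}s,\qquad\sum_{y\notin U}W_{U\cup\{y\}}\le qW_U,\qquad W_{U\cup\{y\}}\le\frac qsW_U.
\end{equation}
Moreover,
\begin{equation}\label{eq:small}
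\|M(I-\Pi)\|\le\frac{2\rho\log n}s,\qquad \max_e|e|^6p_e\le n^{o(1)}\psi,\qquad\sum_{e\ni x}|e|^6p_e^2\le n^{o(1)}\rho\psi.
\end{equation}
\end{lemma}

\begin{proof}
Testing $W$ against the indicators of the types of $x$ and $y$ gives $\rho\ge(s-1)W_{xy}$. For the other two bounds in \eqref{eq:spread} we may assume $|U|<q$. Then $\sum_{y\notin U}W_{U\cup\{y\}}\le(q-|U|)W_U$. At least $s-|U|$ terms of this sum equal any given term, and $(q-|U|)/(s-|U|)\le q/s$.

On vectors supported on one type and with zero sum, $M$ acts as multiplication by $-M_{xy}$, where $x\ne y$ have that type. Since $|M_{xy}|\le W_{xy}\log n$, the first bound in \eqref{eq:small} follows.

If $|e|=k\ge3$, apply \eqref{eq:spread} to the hyperedges of size $k$ alone. This gives $p_e\omega_e^2\le(k/s)^{k-2}\,2\rho/s$. As $k/s\le1/2$, we get $k^6p_e\le n^{o(1)}\rho/s^2$. Also $\sum_{e\ni x}p_e\le\Lambda\rho\log^2n$, and $\Lambda\rho/s^2\le\psi$ by \eqref{eq:star}. This handles the sizes $k\geq3$.

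For $k=2$ let $M_2=\sum_{|e|=2}p_eA_e$. The arguments above bound its entries, and the norm of $M_2(I-\Pi)$, by $2d_2/s$. The columns of $\Pi$ have norm at most $s^{-1/2}$, so those of $M_2$ have norm at most $3d_2/\sqrt s$. Finally $d_2\le\rho\log^2n$.
\end{proof}

We use the following standard identities. Let $\mathcal B=\mathcal T\mathcal S-\mathcal J$ and $Z=I-z\mathcal S(I+z\mathcal J)^{-1}\mathcal T$. Then, whenever the inverses exist,
\begin{equation}\label{eq:woodbury}
\det(I-z\mathcal B)=\det(I+z\mathcal J)\det Z,\qquad Z^{-1}=I+z\mathcal S(I-z\mathcal B)^{-1}\mathcal T.
\end{equation}
Consider all pairs $x\to e$ with $2\le|e|\le q$, whether or not $e\in H$. For real numbers $u=(u_e)$ define
\[S_{x,(y\to e)}=\ind\{x=y\},\qquad (J_u)_{(x\to e),(y\to f)}=u_e\ind\{e=f,\ x\ne y\},\qquad B_u=J_u(S^*S-I).\]
With $(\mathcal S,\mathcal T,\mathcal J)=(S,J_uS^*,J_u)$ we obtain the weighted Ihara--Bass formula (compare \cite{WF,FSZ}):
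\begin{equation}\label{eq:IB}
\det(I-zB_u)=\det(I+zJ_u)\det Z_u(z),\qquad Z_u(z)=I+\sum_e\big[(I+zu_eA_e)^{-1}-I\big].
\end{equation}
The block of $J_u$ at $e$ has eigenvalues $(|e|-1)u_e$ and $-u_e$. We use the actual and the centered weights,
\[a_e=\omega_eX_e,\qquad w_e=\omega_e(X_e-p_e).\]
The rows of $B_a$ at absent hyperedges vanish, so $\det(I-zB_a)=\det(I-zB)$.

In the unweighted uniform case, let $A=\sum_eX_eA_e$ and let $D$ be the diagonal matrix of degrees. On the coordinates in $e$ we have $A_e^2=(q-2)A_e+(q-1)I$. With $\lambda=1/z$ this gives
\begin{equation}\label{eq:IBuniform}
Z_a(z)=\frac{z}{(1-z)(1+(q-1)z)}\Big[(\lambda+q-2)I+\frac{q-1}\lambda(D-I)-A\Big].
\end{equation}

\section{Spectral structure of the centered operator}

A \emph{walk} of length $k$ is a sequence $\gamma=(x_0,e_1,x_1,\dots,e_k,x_k)$ in which $x_{i-1},x_i$ are distinct elements of $e_i$ and $e_i\ne e_{i+1}$. The sets $e_i$ need not belong to $H$. Let $w(\gamma)=\prod_iw_{e_i}$. The symmetric matrix $\Delta_k=SB_w^{k-1}J_wS^*$ has as its $(x,y)$ entry the sum of $w(\gamma)$ over all walks of length $k$ from $x$ to $y$. Put
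\[\Delta(z)=I+\sum_{k\ge1}z^k\Delta_k=I+zS(I-zB_w)^{-1}J_wS^*.\]
By \eqref{eq:woodbury}, $\Delta(z)=Z_w(z)^{-1}$ whenever $I+zJ_w$ and $I-zB_w$ are invertible.

\begin{proposition}\label{prop:main}
Fix $\kappa>0$. For large $n$, with probability at least $1-n^{-2\delta/3}$, the spectral radius of $B_w$ is less than $(1+\eps/4)\sqrt\rho$, and for all $|z|\le[(1+\eps/4)\sqrt\rho]^{-1}$,
\[\|\Delta(z)\|\le n^\kappa q\Lambda,\qquad\|\Delta(z)\Pi\|^2\le n^\kappa q\Lambda,\qquad\|\Pi\Delta(z)\Pi-\Pi\|\le n^\kappa\sqrt\xi.\]
\end{proposition}

The proof is in Section \ref{sec:propproof}. We first deduce the two theorems.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:uniform}}\label{sec:proofs}

We need a deterministic lemma on perturbed Hermitian eigenvalue problems.

\begin{lemma}\label{lem:zeros}
Let $C$ be a real symmetric matrix with eigenvalues $\alpha_1\ge\alpha_2\ge\cdots$, and let $f(\lambda)=\lambda+b+\beta/\lambda$ with $b\in\mathbb R$ and $0\le\beta\le\rho$. Let $E$ be an analytic matrix function on $|\lambda|>(1+\eps/2)\sqrt\rho$ with $E(\bar\lambda)=E(\lambda)^*$ and $\|E\|\le\eta\sqrt\rho$, where $\eta$ is small enough in terms of $\eps$. Let $R_1\ge(1+3\eps/4)\sqrt\rho$.

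Then the zeros of $\det(f(\lambda)I-C+E(\lambda))$ in $|\lambda|>R_1$ are real. There is an injection $\iota$ from these zeros, counted with multiplicity, to the indices such that $|f(\lambda)-\alpha_{\iota(\lambda)}|\le\eta\sqrt\rho$. Its image contains every $i$ with $\alpha_i\notin[f(-R_1)-\eta\sqrt\rho,\,f(R_1)+\eta\sqrt\rho]$.
\end{lemma}

\begin{proof}
Let $F=fI-C+E$ and $c=1-(1+3\eps/4)^{-2}$. On $|\lambda|>R_1$ we have $|\operatorname{Im}f(\lambda)|\ge c|\operatorname{Im}\lambda|$, and $\|E'\|\le4\eta/\eps$ by Cauchy's estimate. The points $\lambda$ and $\bar\lambda$ are joined by an arc of the circle of radius $|\lambda|$ of length at most $\pi|\operatorname{Im}\lambda|$. So if $F(\lambda)v=0$ for a unit vector $v$, the imaginary part of $v^*F(\lambda)v$ gives
\[c|\operatorname{Im}\lambda|\le\tfrac12\|E(\lambda)-E(\bar\lambda)\|\le(2\pi\eta/\eps)|\operatorname{Im}\lambda|.\]
For small $\eta$ this forces $\lambda$ to be real.

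On each of the two real half-lines, $F$ is Hermitian and $\frac c2I\preceq F'\preceq2I$. Its ordered eigenvalues $f_1\le f_2\le\cdots$ therefore increase at a rate between $c/2$ and $2$. Each $f_i$ vanishes at most once on a half-line, and the order of a zero of $\det F=\prod_if_i$ is the number of $f_i$ that vanish there. Assign these indices to the zero. By Weyl's inequality, $|f_i(\lambda)-f(\lambda)+\alpha_i|\le\eta\sqrt\rho$. This gives the error bound and shows that no index is used on both half-lines. The claim on the image follows from the intermediate value theorem.
\end{proof}

Next we compare $Z_a$ with $Z_w$ on a circle. Choose $R$ between $(1+\eps/4)\sqrt\rho$ and $(1+\eps/2)\sqrt\rho$ so that
\[\big|R-(k-1)|\omega_k|\big|\ge\frac{\eps\sqrt\rho}{10k^2},\qquad 2\le k\le q.\]
This is possible because the excluded values have total length less than $\eps\sqrt\rho/4$. By \eqref{eq:small}, $|e|^3p_e=o(1)$. Hence for $|z|=1/R$, for $u$ between $a_e$ and $w_e$, and for every eigenvalue $\beta\in\{|e|-1,-1,0\}$ of $A_e$,
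\begin{equation}\label{eq:poles}
|1+zu\beta|\ge\frac{\eps}{40|e|^2}.
\end{equation}

\begin{lemma}\label{lem:error}
Let $\cE(z)=Z_a(z)+zM\Pi-Z_w(z)$. With probability at least $1-n^{-2}$, we have $\|\cE(z)\|\le n^{o(1)}\psi$ for all $|z|=1/R$.
\end{lemma}

\begin{proof}
Let $\varphi(v)=v^2/(1+v)$, so that $(1+v)^{-1}-1=-v+\varphi(v)$. Since $\sum_e(a_e-w_e)A_e=M$,
\[\cE(z)=\sum_e\big[\varphi(za_eA_e)-\varphi(zw_eA_e)\big]-zM(I-\Pi).\]
The last term is bounded by \eqref{eq:small}. We have $\varphi'(v)=v(2+v)/(1+v)^2$, so \eqref{eq:poles} shows that the term indexed by $e$ has norm at most $c_e=C\rho^{-1}|e|^6p_e(X_e+p_e)$. This term is supported on $e\times e$. By the Cauchy--Schwarz inequality, the sum has norm at most $\max_x\sum_{e\ni x}c_e$. By the Chernoff bound, with probability at least $1-n^{-3}$,
\[\sum_{e\ni x}|e|^6p_eX_e\le2\sum_{e\ni x}|e|^6p_e^2+C\log n\,\max_e|e|^6p_e.\]
We conclude with \eqref{eq:small} and a union bound over $x$.
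\end{proof}

Take $\kappa=\min(\eps,\delta)/100$. For the rest of this section we work on the events of Proposition \ref{prop:main} and Lemma \ref{lem:error}. Together they have probability at least $1-n^{-\delta/2}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove $\cP(\eps,9n^{2\kappa}\sqrt\zeta)$, using only $\zeta\le n^{-\delta/3}$ besides the standing hypotheses.

Let $\tilde Z=Z_a+zM\Pi=Z_w+\cE$. On $|z|=1/R$ we have $\|\Delta\cE\|\le n^{2\kappa}\zeta\le1/2$. Thus $\tilde Z=Z_w(I+\Delta\cE)$ is invertible there, and
\[\tilde Z^{-1}=\Delta-\Delta\cE(I+\Delta\cE)^{-1}\Delta.\]
Let $\Theta(z)$ be the compression of $\tilde Z(z)^{-1}$ to $\img\Pi$. As $\Delta$ is symmetric, $\|\Pi\Delta\|=\|\Delta\Pi\|$. So on this circle
\begin{equation}\label{eq:theta}
\|\Theta(z)-I\|\le n^\kappa\sqrt\xi+2\|\Delta\Pi\|^2\|\cE\|\le3n^{2\kappa}\sqrt\zeta=:\eta'.
\end{equation}

We claim that $\Theta$ is analytic on $|z|\le1/R$. Apply \eqref{eq:woodbury} with
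\[\mathcal S=\begin{pmatrix}S&I\end{pmatrix},\qquad\mathcal T=\begin{pmatrix}J_aS^*\\-M\Pi\end{pmatrix},\qquad\mathcal J=\begin{pmatrix}J_a&0\\0&0\end{pmatrix}.\]
For this choice $Z=\tilde Z$. On the circle,
\[\frac{\det(I-z\mathcal B)}{\det(I-zB_w)}=\frac{\det(I+zJ_a)}{\det(I+zJ_w)}\,\det(I+\Delta\cE).\]
The first factor on the right has winding number zero, because by \eqref{eq:poles} one can move linearly from $a$ to $w$ without creating a zero. The second has winding number zero since $\|\Delta\cE\|<1$. The polynomial $\det(I-zB_w)$ has no zero in the closed disk. By the argument principle, neither has $\det(I-z\mathcal B)$. The second identity in \eqref{eq:woodbury} proves the claim, and gives $\Theta(0)=I$.

By \eqref{eq:theta} and the Schwarz lemma, $\|\Theta(z)-I\|\le\eta'R|z|$ on the disk. Therefore
\[E(\lambda)=\lambda\big(\Theta(1/\lambda)^{-1}-I\big)\]
is analytic on $|\lambda|>R$, with $\|E\|\le2\eta'R\le3\eta'\sqrt\rho$. It satisfies $E(\bar\lambda)=E(\lambda)^*$, since $\tilde Z$ is symmetric and has real coefficients. Now insert $Z_a=\tilde Z-zM\Pi$ in \eqref{eq:IB}. With $\lambda=1/z$,
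\begin{align*}
\det(I-zB)&=\det(I-z\mathcal B)\,\det(I-z\Theta(z)Q)\\
&=\det(I-z\mathcal B)\,z^r\det\Theta(z)\,\det(\lambda I-Q+E(\lambda)).
\end{align*}
This holds outside a finite set, hence for all $|\lambda|>R$. So the eigenvalues of $B$ in $|\lambda|>R$ are the zeros of the last factor, with the same multiplicities. Apply Lemma \ref{lem:zeros} with $C=Q$, $f(\lambda)=\lambda$ and $R_1=(1+\eps)\sqrt\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Here $\Lambda=1$ and $d_2=0$. If $\sqrt\rho\le qn^{\delta/2}$, then $\zeta\le2n^{-\delta/2}$. The preceding proof applies and gives the accuracy $9n^{2\kappa}\sqrt\zeta\le n^{-\delta/5}$.

Assume now that $\sqrt\rho>qn^{\delta/2}$. On the disk $|z|\le1/R$ the matrices $I+zJ_a$ and $I+zJ_w$ are invertible. So $Z_a$, $Z_w$ and $\cE$ are analytic there, and $Z_w$ is invertible. We pass from $B$ to $Q$ through the eigenvalues of $A$ and the zeros of the auxiliary function
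\[\Psi(\lambda)=\det\big(Z_w(z)-zM\Pi\big)=\det\big(Z_a(z)-\cE(z)\big),\qquad z=1/\lambda.\]

The Chernoff bound gives $\|D-dI\|\le\sqrt d\log n$ except with probability $n^{-2}$, which does not affect the stated probability. Let $f(\lambda)=\lambda+q-2+\rho/\lambda$. By \eqref{eq:IBuniform}, $Z_a$ is a nonzero multiple of $fI-A+E_0$, where
\[E_0(\lambda)=\frac{q-1}\lambda\big(D-(d+1)I\big),\qquad\|E_0\|\le C\sqrt q\log n\le n^{-\delta/3}\sqrt\rho.\]
Likewise $Z_a-\cE$ is a nonzero multiple of $fI-A+E_1$, where
\[E_1(\lambda)=E_0(\lambda)-\lambda(1-z)(1+(q-1)z)\,\cE(z).\]
Since $\cE(0)=0$, Lemma \ref{lem:error} and the Schwarz lemma give $\|E_1\|\le n^{-\delta/4}\sqrt\rho$. Finally, let $\Theta_w$ be the compression of $\Delta$ to $\img\Pi$. Then $\Psi=\det Z_w\cdot\det(I-z\Theta_wQ)$. As in the preceding proof, $\Psi$ has the same zeros in $|\lambda|>R$ as $\det(\lambda I-Q+E_2)$, where $\|E_2\|\le3n^\kappa\sqrt{\xi\rho}\le n^{-\delta/4}\sqrt\rho$.

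Lemma \ref{lem:zeros} now provides three injections:
\begin{itemize}
\item $\iota_0$ from the outliers of $B$ to the eigenvalues of $A$;
\item $\iota_1$ from the zeros of $\Psi$ in $|\lambda|>(1+3\eps/4)\sqrt\rho$ to the eigenvalues of $A$;
\item $\iota_2$ from the same zeros to the eigenvalues of $Q$.
\end{itemize}
On the real half-lines involved, $f'$ lies between two positive constants. Hence the image of $\iota_0$ is contained in that of $\iota_1$, and $\iota=\iota_2\iota_1^{-1}\iota_0$ satisfies $|\lambda-\theta_{\iota(\lambda)}|\le Cn^{-\delta/4}\sqrt\rho$. If $|\theta_i|\ge(1+2\eps)\sqrt\rho$, then $i=\iota_2(\lambda')$ for some $|\lambda'|\ge(1+3\eps/2)\sqrt\rho$, and $\iota_1(\lambda')$ is in the image of $\iota_0$. So $i$ is in the image of $\iota$.
\end{proof}

\section{Local analysis}

The \emph{factor graph} of a set of hyperedges is the bipartite graph that joins each hyperedge to its vertices. We speak of its \emph{vertex nodes} and \emph{hyperedge nodes}. A walk of length $k$ is a non-backtracking path with $2k$ edges in the factor graph of all possible hyperedges. The \emph{cycle rank} of a graph is the number of edges outside a spanning forest.

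\subsection{Counting labelings}

A \emph{shape} $\Gamma$ is a connected bipartite graph with at least one edge, having vertex nodes on one side, and hyperedge nodes and \emph{link nodes} on the other. Hyperedge nodes have degree at least two and no multiple edges. Link nodes have degree two, and their two neighbors may coincide. Define
\[\Phi(\Gamma)=\sum\ \prod_{\text{hyperedge nodes }f}W_{U_f}\prod_{\text{link nodes}}\Pi_{xy}.\]
The sum is over injective labelings of the vertex nodes by $[n]$. Here $U_f$ is the set of labels adjacent to $f$, and $x,y$ are the labels adjacent to the link.

\begin{lemma}\label{lem:label}
Let $\Gamma$ have $h$ hyperedge nodes, cycle rank $\chi$, at most $g$ leaves, and a spanning tree with $b$ leaves. Then
\begin{equation}\label{eq:label1}
\Phi(\Gamma)\le n\rho^h\,q^{2\chi-2+g}\,\Lambda^{b-2}\,(2/s)^\chi.
\end{equation}
In particular,
\begin{equation}\label{eq:label2}
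\Phi(\Gamma)\le n\rho^h(q\Lambda)^g(2\xi)^\chi.
\end{equation}
\end{lemma}

\begin{proof}
Remove the $\chi$ edges outside the spanning tree one at a time. Let $f$ be the hyperedge or link node of the edge to be removed. If $f$ currently has degree at least three, dropping the edge costs a factor $q/s$ by \eqref{eq:spread}. If $f$ has degree two, delete $f$. This costs $2\rho/s$ for a hyperedge and $1/s$ for a link. What remains is a single vertex node, whose labelings contribute $n$, or a tree with at most $b$ leaves, all of them vertex nodes.

Root this tree at a leaf, and sum over the labels from the bottom up. We keep only the constraint that the neighbors of a hyperedge node have distinct labels. Let $\mathcal C=\{\rho^{-j}W^j\ind:j\ge0\}$. Each function in $\mathcal C$ is nonnegative, is fixed by $\Pi$, is bounded by $\Lambda$, and has sum at most $n$. We bound each partial sum by a multiple of a function in $\mathcal C$, starting with $\ind$ at the leaves.
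\begin{itemize}
\item A link does not change the function.
\item At a vertex node with $j\ge1$ children, the product of $j$ functions is at most $\Lambda^{j-1}$ times one of them.
\item At a hyperedge node with $j$ children carrying $v_1,\dots,v_j\in\mathcal C$, \eqref{eq:spread} gives
\[\sum_{y_1,\dots,y_j}W_{\{x,y_1,\dots,y_j\}}\prod_iv_i(y_i)\le(q\Lambda)^{j-1}(Wv_1)(x),\]
and $Wv_1\in\rho\,\mathcal C$.
\end{itemize}
The sum at the root gives a factor $n$. In total we collect at most $b-2$ factors $\Lambda$, one factor $\rho$ for each hyperedge node of $\Gamma$, and $\sum_f(\deg f-2)$ factors $q$. The sum of $\deg-2$ over all nodes of $\Gamma$ is $2\chi-2$, so the number of factors $q$ is at most $2\chi-2+g$. This proves \eqref{eq:label1}.

For \eqref{eq:label2} take a depth-first search tree. Every edge outside it joins a node to an ancestor. So each leaf of the tree, other than the root, is a leaf of $\Gamma$ or the lower end of such an edge. Thus $b\le g+\chi+1$.
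\end{proof}

\subsection{Tangles}

Call the model \emph{sparse} if $\rho\le\log^8n$ and \emph{dense} otherwise. In the dense case let $\Omega$ be the sure event.

In the sparse case, put $\chi_0=1$ if $s\ge qn^{(1+\delta)/2}$, and $\chi_0=\lceil1/\delta\rceil$ otherwise. By Assumption \ref{as:tangle},
\begin{equation}\label{eq:chi0}
(2\chi_0-1)^4\le\rho.
\end{equation}
Let $\ell=\lceil(\log\log n)^2\rceil$ and $\ell_1=(\chi_0+1)(2\ell+1)$. A \emph{tangle} is a connected subgraph of a factor graph with minimum degree at least two, cycle rank $\chi_0+1$, and at most $\ell_1$ edges. Let $\Omega$ be the event that the factor graph of $H$ contains no tangle.

\begin{lemma}\label{lem:tangle}
In the sparse case the following hold.
\begin{enumerate}
\item $\mathbb P(\Omega^c)\le n^{-\delta+o(1)}$.
\item In a subgraph of a factor graph that contains no tangle, two given nodes are joined by at most $(2\ell+1)(2\chi_0-1)^j$ non-backtracking paths with $j\le\ell$ edges.
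\end{enumerate}
\end{lemma}

\begin{proof}
Tangles have $2^{O(\ell_1^2)}=n^{o(1)}$ possible shapes. A shape $\Gamma$ occurs with probability at most $(\log n)^{2\ell_1}\Phi(\Gamma)$, and $(\rho\log^2n)^{\ell_1}=n^{o(1)}$. If $\chi_0=\lceil1/\delta\rceil$, then \eqref{eq:label2} bounds this probability by $n^{1+o(1)}\xi^{\chi_0+1}\le n^{-\delta+o(1)}$. If $\chi_0=1$, then $\Gamma$ is a theta graph, a figure eight, or two cycles joined by a path. Each of these has a Hamiltonian path. So \eqref{eq:label1} with $b=2$ gives $n^{1+o(1)}q^2/s^2\le n^{-\delta+o(1)}$.

For the second claim, take a breadth-first tree of the ball of radius $\ell$ around the first node. At most $\chi_0$ edges of the ball lie outside this tree. Indeed, $\chi_0+1$ such edges and the tree paths to their ends would form a connected graph with at most $\ell_1$ edges, and pruning its leaves would leave a tangle. A non-backtracking path with given ends is determined by the sequence of oriented non-tree edges that it uses. This sequence is a reduced word of length at most $j$ in $\chi_0$ generators, and there are at most $(2j+1)(2\chi_0-1)^j$ such words.
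\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:propproof}

Fix an even integer $t\geq2$ and a set $\mathcal L\subset\mathbb Z/t\mathbb Z$, and let $g=t-|\mathcal L|$. A \emph{circuit} is a tuple $\gamma=(\gamma_1,\dots,\gamma_t)$ of walks of length $k$. If $\gamma_i$ goes from $x_i$ to $y_i$, put
\[w(\gamma)=\prod_iw(\gamma_i),\qquad\pi(\gamma)=\prod_{i\in\mathcal L}\Pi_{y_ix_{i+1}}\prod_{i\notin\mathcal L}\ind\{y_i=x_{i+1}\}.\]
The following trace bound is proved in Appendix \ref{sec:trace}.

\begin{proposition}\label{prop:trace}
Fix $t$ and $C_0$. Uniformly for $1\le k\le C_0\log n$,
\[\sum_\gamma\pi(\gamma)\,\big|\E[\ind_\Omega\,w(\gamma)]\big|\le n^{1+o(1)}\rho^{kt/2}\times\begin{cases}(q\Lambda)^g&\text{if }g\ge1,\\ \xi^{t/2}&\text{if }g=0.\end{cases}\]
\end{proposition}

Let $K=\lfloor C_0\log n\rfloor$, where $C_0$ is large in terms of $\eps$.

\paragraph{Short walks.} We have
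\[\|\Delta_k\|^t\le\tr\Delta_k^t,\qquad\|\Delta_k\Pi\|^t\le\tr(\Delta_k^2\Pi)^{t/2},\qquad\|\Pi\Delta_k\Pi\|^t\le\tr(\Delta_k\Pi)^t.\]
These traces equal $\sum_\gamma\pi(\gamma)w(\gamma)$ with $g=t$, $t/2$ and $0$ respectively. Take $t\ge12/\kappa$ and use Markov's inequality. On $\Omega$, outside an event of probability $O(Kn^{-2})$, for all $1\le k\le K$,
\begin{equation}\label{eq:short}
\|\Delta_k\|\le n^{\kappa/3}q\Lambda\,\rho^{k/2},\qquad\|\Delta_k\Pi\|\le n^{\kappa/3}\sqrt{q\Lambda}\,\rho^{k/2},\qquad\|\Pi\Delta_k\Pi\|\le n^{\kappa/3}\sqrt\xi\,\rho^{k/2}.
\end{equation}

\paragraph{Long walks.} Write $B_w^{k+1}=J_wF_k$ with $F_k=(S^*S-I)B_w^k$. For $k\ge1$, the entry of $F_k$ at $(x\to e),(y\to f)$ is the sum of $w(\gamma)$ over walks of length $k$ from $x$ to $y$ with $e_1\ne e$ and $e_k\ne f$. By inclusion--exclusion it is a signed combination of four sums over walks from $x$ to $y$, in which neither, one, or both of $e_1,e_k$ are prescribed.

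For each of these four kinds, add the squares over all $x,y$ and all values of the prescribed hyperedges. The result is a sum of $w(\gamma)$ over some of the circuits with $t=g=2$ and $\pi(\gamma)=1$. Proposition \ref{prop:trace} therefore gives
\[\E\big[\ind_\Omega\max|F_k|^2\big]\le n^{1+o(1)}(q\Lambda)^2\rho^k\le n^4\rho^k,\]
where the maximum is over entries. The entries of $F_0$ are at most $1$. The sum $\Upsilon$ of the absolute values of all entries of $J_w$ has mean at most $2n\rho\log n$. So on $\Omega$, outside an event of probability $O(Kn^{-2})$, we have $\Upsilon\le n^6$ and $\max|F_k|\le n^3\rho^{k/2}$ for $0\le k\le K$.

In the $\ell^1$ operator norm, this gives $\|B_w^{k+1}\|_{1\to1}\le n^9\rho^{k/2}$ for $0\le k\le K$. Let $R_0=(1+\eps/8)\sqrt\rho$. For $C_0$ large, $\|B_w^{K+1}\|_{1\to1}\le R_0^{K+1}$. By submultiplicativity, for every $k\ge1$,
\[\|B_w^k\|_{1\to1}\le n^9R_0^k,\qquad\|\Delta_k\|\le\Upsilon\,\|B_w^{k-1}\|_{1\to1}\le n^{15}R_0^k.\]
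Thus the spectral radius of $B_w$ is at most $R_0$. For $C_0$ large and $|z|\le[(1+\eps/4)\sqrt\rho]^{-1}$, we also get $\sum_{k>K}|z|^k\|\Delta_k\|\le1/n\le\sqrt\xi$. Summing \eqref{eq:short} over $k\le K$ and using Lemma \ref{lem:tangle} completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{ACKZ} M. C. Angelini, F. Caltagirone, F. Krzakala and L. Zdeborov\'a. Spectral detection on sparse hypergraphs. \emph{Allerton Conference}, 2015.
\bibitem{BBK} F. Benaych-Georges, C. Bordenave and A. Knowles. Spectral radii of sparse random matrices. arXiv:1704.02945.
\bibitem{BN} F. Benaych-Georges and R. R. Nadakuditi. The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices. \emph{Adv. Math.}, 2011.
\bibitem{Bor} C. Bordenave. A new proof of Friedman's second eigenvalue theorem and its extension to random lifts. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 2020.
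\bibitem{BLM} C. Bordenave, M. Lelarge and L. Massouli\'e. Non-backtracking spectrum of random graphs: community detection and non-regular Ramanujan graphs. \emph{Ann. Probab.}, 2018.
\bibitem{CMSW} B. Chin, E. Mossel, Y. Sohn and A. S. Wein. Stochastic block models with many communities and the Kesten--Stigum bound. arXiv:2503.03047.
\bibitem{CEH} P. Chodrow, N. Eikmeier and J. Haddock. Nonbacktracking spectral clustering of nonuniform hypergraphs. arXiv:2204.13586.
\bibitem{CZ} S. Coste and Y. Zhu. Eigenvalues of the non-backtracking operator detached from the bulk. arXiv:1907.05603.
\bibitem{DM} D. Dong and T. McKenzie. The Bethe-Hessian down to the percolation threshold. arXiv:2608.16672.
\bibitem{FM} Z. Fan and A. Montanari. How well do local algorithms solve semidefinite programs? \emph{STOC}, 2017.
\bibitem{FSZ} M. Fernandez V, L. Stephan and Y. Zhu. Achieving the Kesten--Stigum bound in the non-uniform hypergraph stochastic block model. arXiv:2604.20907.
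\bibitem{Fri} J. Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.}, 2008.
\bibitem{KMM} F. Krzakala, C. Moore, E. Mossel, J. Neeman, A. Sly, L. Zdeborov\'a and P. Zhang. Spectral redemption in clustering sparse networks. \emph{Proc. Natl. Acad. Sci. USA}, 2013.
\bibitem{LMR} S. Liu, S. Mohanty and P. Raghavendra. On statistical inference when fixed points of belief propagation are unstable. \emph{FOCS}, 2021.
\bibitem{McK} T. McKenzie. An Alon--Boppana bound for the non-backtracking operator. arXiv:2609.17529.
\bibitem{SM} L. Stephan and L. Massouli\'e. Non-backtracking spectra of weighted inhomogeneous random graphs. arXiv:2004.07408.
\bibitem{SZ} L. Stephan and Y. Zhu. Sparse random hypergraphs: Non-backtracking spectra and community detection. arXiv:2203.07346.
\bibitem{Tao} T. Tao. Outliers in the spectrum of iid matrices with bounded rank perturbations. \emph{Probab. Theory Related Fields}, 2013.
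\bibitem{WW} K. Wang and P. M. Wood. Limiting empirical spectral distribution for the non-backtracking matrix of an Erd\H os--R\'enyi random graph. arXiv:1710.11015.
\bibitem{WF} Y. Watanabe and K. Fukumizu. Graph zeta function in the Bethe free energy and loopy belief propagation. \emph{NIPS}, 2009.
\end{thebibliography}

\appendix

\section{Proof of Proposition \ref{prop:trace}}\label{sec:trace}

Let $L=kt=O(\log n)$, and fix a circuit $\gamma$ with $\pi(\gamma)>0$. Let $m_e$ be its number of visits to $e$, and put
\[T_1=\{e:m_e=1\},\qquad T_2=\{e:m_e\ge2\},\qquad\mu=\sum_{e\in T_2}(m_e-2).\]
Then $|T_2|\le(L-\mu)/2$.

\subsection{The expectation of a circuit}

Consider first the sparse case. By \eqref{eq:spread}, $p_*:=\max_ep_e\le2\rho\log^2n/s\le n^{-\delta+o(1)}$. Let $H_0=H\setminus T_1$. Integrating over $(X_e)_{e\in T_1}$ gives
\[\E[\ind_\Omega w(\gamma)]=\prod_{e\in T_1}\omega_ep_e(1-p_e)\cdot\E\Big[\Xi\prod_{e\in T_2}w_e^{m_e}\Big],\]
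where
\[\Xi=\sum_{T'\subset T_1}(-1)^{|T_1\setminus T'|}\,\ind\{H_0\cup T'\text{ has no tangle}\}.\]
We have $|\Xi|\le2^{|T_1|}$. Suppose that $\Xi\ne0$. Then $H_0$ has no tangle. Moreover each $e\in T_1$ is a node of a tangle of $H_0\cup T_1$, since otherwise the terms with and without $e$ cancel in pairs.

Call a \emph{witness} a union $\cU$ of a sequence of tangles that covers $T_1$, in which each tangle contains an element of $T_1$ lying in none of the earlier ones. If $T_1$ is empty, so is $\cU$. When $\Xi\ne0$, a greedy choice produces a witness in the factor graph of $H_0\cup T_1$.

For $e\in T_2$ use $|w_e|^{m_e}\le\omega_e^2(X_e+p_e^{m_e})$, and expand the product. Let $N\subset T_2$ be the set where the second term is chosen, and put
\[P=T_2\setminus N,\qquad\nu=\sum_{e\in N}(m_e-1).\]
A nonzero term has $P\subset H_0$, so $P$ has no tangle. Take a union bound over the witness, whose hyperedges outside $T_1\cup T_2$ must be present. Writing $u$ for the number of hyperedge nodes of $\cU$, we get
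\begin{equation}\label{eq:one}
\big|\E[\ind_\Omega w(\gamma)]\big|\le\sum_{N,\,\cU}p_*^\nu\,(2\log^2n)^u\prod_{e\in T_2\text{ or }e\in\cU}p_e\omega_e^2.
\end{equation}
The sum is over witnesses $\cU$ and sets $N$ for which $P$ has no tangle.

In the dense case the expectation vanishes unless $T_1=\emptyset$. Since $\E|w_e|^m\le p_e\omega_e^2$ for $m\ge2$, the bound \eqref{eq:one} then holds with the single term $N=\cU=\emptyset$.

\subsection{The shape of a term}

Let $\Gamma$ be the union of $\cU$ and of the nodes and edges used by the walks. For each $i\in\mathcal L$, add a link node joining the end of $\gamma_i$ to the start of $\gamma_{i+1}$. Then $\Gamma$ is a shape. Its leaves can only be common ends of $\gamma_i$ and $\gamma_{i+1}$ with $i\notin\mathcal L$, so there are at most $g$ of them. Let $\chi$ be its cycle rank.

Each successive tangle of $\cU$ increases the number of edges minus the number of nodes by at least one. This is clear if it is disjoint from the earlier ones. Otherwise it has new nodes, they have degree at least two, and at least one edge joins a new node to an old one. So it has more new edges than new nodes. Hence $\cU$ consists of at most $\chi$ tangles. If $h$ is the number of hyperedge nodes of $\Gamma$, it follows that
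\begin{equation}\label{eq:h}
u\le\chi\ell_1,\qquad h\le(L-\mu)/2+u.
\end{equation}
Since $\cU$ also consists of at most $L$ tangles, $\Gamma$ has at most $Y:=\log^2n$ nodes and edges.

We claim that
\begin{equation}\label{eq:cycles}
\chi\ge t/2\quad\text{if }g=0.
\end{equation}
Delete the $t$ link nodes. Each remaining component contains at least one walk. Suppose that there are $c$ components, of which $c_1$ contain exactly one walk, so that $c\le(t+c_1)/2$. Each of these $c_1$ components has a cycle. Indeed, either its walk visits a hyperedge twice, or all hyperedges of the walk lie in $T_1$ and the component contains a tangle. Thus $\chi\ge t-(c-1)+c_1\ge t/2$.

\subsection{Counting the classes}

Group the quadruples $(\Gamma,\gamma,N,\cU)$ into isomorphism classes by forgetting the names of the vertices and hyperedges.

\begin{lemma}\label{lem:count}
The number of classes with given $\chi,\mu,\nu$ is at most $n^{o(1)}\,Y^{C(\chi+\nu)}\rho^{\mu/2}$.
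\end{lemma}

\begin{proof}
Mark the ends of the walks, the link nodes, and the nodes of degree at least three. There are at most $2\chi+t$ nodes of the last kind. The marked nodes cut $\Gamma$ into $O(t+\chi)$ \emph{chains}, whose interior nodes have degree two. The marked graph is determined by the kinds of the marked nodes and by the ends and lengths of the chains. The witness is a union of chains, and $|N|\le\nu$. So there are $Y^{O(t+\chi+\nu)}$ choices for $\Gamma$, its marks, $N$ and $\cU$.

It remains to count the walks. They do not backtrack, so they are concatenations of whole chains. Read $\gamma_1,\dots,\gamma_t$ in order. Call a traversal of a chain \emph{early} if it is the first or second traversal of that chain, in either direction, and \emph{late} otherwise. There are $O(t+\chi)$ early traversals. Specifying their times, chains and directions costs $Y^{O(t+\chi)}$. The late traversals form $O(t+\chi)$ runs, whose ends and lengths are now known.

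These runs contain at most $2\mu$ steps in total. To see this, let $m_{x,e}$ be the number of traversals of the edge joining $x$ to $e$. Each visit to $e$ uses two different edges, so $m_{x,e}\le m_e$ and $\sum_xm_{x,e}=2m_e$. Whether one or several of the $m_{x,e}$ exceed $2$, it follows that
\[\sum_x(m_{x,e}-2)_+\le2(m_e-2)_+.\]

In the dense case each late step has at most $Y$ choices, and $Y^{2\mu}\le\rho^{\mu/2}$.

In the sparse case, note that late steps use only hyperedges of $T_2=P\cup N$. At most $2\sum_{e\in N}m_e\le4\nu$ steps are incident to $N$. Specify them at a cost $Y^{O(\nu)}$. Cut the remaining late steps into $O(t+\chi+\nu+L/\ell)$ consecutive pieces with at most $\ell$ edges each. Every piece lies in the part of $\Gamma$ incident to $P$, which has no tangle. Specify the ends of the pieces and apply Lemma \ref{lem:tangle}. The number of choices is at most
\[Y^{O(t+\chi+\nu+L/\ell)}(2\chi_0-1)^{2\mu}.\]
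Finally $Y^{O(t+L/\ell)}=n^{o(1)}$, and $(2\chi_0-1)^{2\mu}\le\rho^{\mu/2}$ by \eqref{eq:chi0}.
\end{proof}

\subsection{Summation}

Within one class, the sum of $\pi(\gamma)\prod_ep_e\omega_e^2$ is at most $\Phi(\Gamma)$. Indeed, once the vertex nodes are labeled, the possible hyperedges at a node $f$ contribute at most $W_{U_f}$. In the sparse case $(2\rho\log^2n)^{\ell_1}=n^{o(1)}$, and in the dense case $u=\nu=0$. Combining \eqref{eq:one}, \eqref{eq:label2}, \eqref{eq:h} and Lemma \ref{lem:count}, we obtain
\[\sum_\gamma\pi(\gamma)\big|\E[\ind_\Omega w(\gamma)]\big|\le n^{1+o(1)}(q\Lambda)^g\sum_{\mu=0}^L\rho^{\mu/2}\rho^{(L-\mu)/2}\sum_\nu(Y^Cp_*)^\nu\sum_\chi\big(n^{o(1)}\xi\big)^\chi.\]
The sum over $\mu$ is $(L+1)\rho^{L/2}$, and the other two sums are $O(1)$. If $g=0$, then by \eqref{eq:cycles} the last sum starts at $t/2$ and is at most $n^{o(1)}\xi^{t/2}$. \qed

\section{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}

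In all three cases, $\theta_i=\rho=(q-1)d$ for each of the $r=n/s$ indices.

(a) Here $\rho\to\infty$, and each block has one hyperedge on average. With probability tending to $e^{-1}/6$, the first block has exactly three hyperedges. The intersection of two independent uniform $q$-subsets is hypergeometric, with mean $q^2/s\ge\rho$ and variance at most its mean. So with conditional probability tending to one, any two of the three hyperedges share at least $0.9\rho$ vertices. The corresponding submatrix of $B$ is nonnegative and has row sums at least $1.8\rho-2$. Hence $B$ has an eigenvalue at least $1.8\rho-2$, which is not close to any $\theta_i$.

(b) The monic polynomial $\det\big(\lambda^2I+(q-2)\lambda I+(q-1)(D-I)-\lambda A\big)$ has degree $2n$. Since $\tr A=0$, its roots add up to $-(q-2)n\le0$. By \eqref{eq:IB} and \eqref{eq:IBuniform}, its roots outside $\{0,1,1-q\}$ are the eigenvalues of $B$ outside that set, with the same multiplicities. Also $q\le s\le\sqrt\rho$. If $\cP(\frac1{10},\frac1{10})$ holds, then $r$ roots are real and at least $\rho-\sqrt\rho$, and the others have modulus at most $2\sqrt\rho$. Therefore $r(\rho-\sqrt\rho)\le4n\sqrt\rho$, that is, $\sqrt\rho\le4s+1$. So the property fails for every realization.

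(c) Let $\Gamma$ be $K_4$ minus an edge. The expected number of copies of $\Gamma$ in a block is of order $1/s$. The union of two distinct copies has at least two more edges than vertices, so the expected number of pairs of copies is $O(s^{-2})$. Hence a block contains $\Gamma$ with probability of order $1/s$. Since $r/s\to\infty$, some block does so with probability tending to one. The non-backtracking spectral radius of $\Gamma$ is $1/z$, where $z>0$ solves $2z^3+z^2=1$. It exceeds $1.5$. By monotonicity $B$ has an eigenvalue above $1.5$, whereas every $\theta_i$ equals $1.2$. \qed

\end{document}
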